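\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\d}{{\mathrm{d}}}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\setminus}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\begin{document}

\title[The exact locus of Thom irregularity]{The exact locus of Thom irregularity for $f\bar g$}
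\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32S55, 32S60, 32S20, 58K05, 58K15}
\keywords{mixed functions, Thom regularity, conormal space, Milnor fibrations}

\begin{abstract}
For arbitrary holomorphic germs $f$ and $g$, we determine the set where $f\bar g$ has no Thom stratification. This set is complex analytic, is computed by Euler characteristics, and is a topological invariant of $f\bar g$. The map $(f,g)$ turns out to be Thom regular if and only if all the functions $f^a\bar g^b$ are.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Thom regularity is the usual source of local fibrations at nonisolated singularities. Holomorphic functions always have it, by Hironaka's theorem \cite{Hi}. For holomorphic maps it may fail, and Henry, Merle and Sabbah \cite{HMS} described the failure by means of conormal spaces and polar varieties.

We are concerned with the real maps $f\bar g$, where $f,g:(\bC^n,0)\to(\bC,0)$, $n>1$, are non-constant holomorphic germs. Pichon and Seade \cite{PS} studied them on surfaces. Fern\'andez de Bobadilla and Menegon Neto \cite{FM} studied them on threefolds by transversal slices, assuming that the critical value is isolated. Oka \cite{Oka1,Oka2} gave sufficient conditions for the existence of their Milnor fibrations in terms of multiplicities. We shall use the following terminology.

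\begin{definition}\label{d:thom}
Let $G$ be a real analytic map on an open set $U\subset\bC^n$. Denote by $L_G$ the set of limits $(x,\xi)=\lim(z_\nu,\xi_\nu)$, where $G(x)=0$ and $\xi_\nu$ is a covector vanishing on $\ker\d G(z_\nu)$. A subanalytic stratification of $G^{-1}(0)$ is a \emph{Thom stratification} if all the elements of $L_G$ are conormal to the strata. The \emph{Thom irregularity locus} $N_G$ is the set of points of $G^{-1}(0)$ having no neighbourhood in which a Thom stratification exists. The germ $G$ is \emph{Thom regular} if $0\notin N_G$.
\end{definition}

Outside the origin, this locus is the set $NT_G$ of Parameswaran and Tib\u ar, see Remark \ref{r:NT}. Their main result \cite[Theorem 3.1]{PT} is the inclusion
\begin{equation}\label{eq:PT}
NT_{f\bar g}\subset NT_{(f,g)},
\end{equation}
under the hypothesis that all the branches of the discriminant of $(f,g)$ are tangent to the coordinate axes. This hypothesis means that $f\bar g$ has an isolated critical value \cite[Theorem 2.3]{PT}. For coprime $f$ and $g$, Ara\'ujo dos Santos, Ribeiro and Tib\u ar \cite[\S4]{ART} showed without it that the Thom regularity of $(f,g)$ passes to $f\bar g$. The inclusion \eqref{eq:PT} can be strict \cite[Example 3.4]{PT}, which leaves two problems:

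\smallskip
\noindent
(i) find the part of $N_{(f,g)}$ which belongs to $N_{f\bar g}$, and account for the rest;

\noindent
(ii) detect $N_{f\bar g}$ by numerical or by topological means.
\smallskip

We solve both, with no hypothesis on the discriminant or on the common factors of $f$ and $g$.

Theorem \ref{t:locus} replaces \eqref{eq:PT} by equalities. It shows that \emph{$N_{f\bar g}$ is the Thom irregularity locus of $(f,g)$ computed along the sequences on which $f/g$ has a limit in $\bC^*$}, identifies it with an explicit complex analytic set, and gives the decomposition
\[
N_{(f,g)}=\bigcup_{a,b\ge1}N_{f^a\bar g^b},
\]
to which only finitely many ratios $a:b$ contribute. Moreover, \emph{outside $N_{f\bar g}$ every complex Whitney stratification of $\{fg=0\}$ is a Thom stratification for $f\bar g$}.

Theorem \ref{t:euler} shows that \emph{$N_{f\bar g}$ is the closure of the set where two Euler characteristics differ}. One is read from a resolution of $fg$, the other from the vanishing cycles along $\Sing(f,g)$. We use it in Example \ref{ex:new} to produce a Thom regular $f\bar g$ whose critical value is not isolated and for which $(f,g)$ is not Thom regular.

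Theorem \ref{t:fib} shows that \emph{$N_{f\bar g}$ is the closure of the set of points at which $f\bar g$ has no local fibration outside its discriminant}, whatever the shape of the neighbourhoods. Hence \emph{the Thom regularity of $f\bar g$ is invariant under topological right equivalence}. It also follows that fibrations without Thom regularity, like those of \cite[\S5]{PT}, never persist at all nearby points. We do not decide at which special points of $N_{f\bar g}$ they occur.

\section{The logarithmic conormal space}\label{s:conormal}

We write
\[
\Phi=(f,g),\quad F=f\bar g,\quad \sigma=fg,\quad h=f/g,
\]
so that $|F|=|\sigma|$ and $\arg F=\arg h$. We work in a small open ball $U$ centred at $0$, with $f,g$ holomorphic near $\overline U$. We set $V=\{\sigma=0\}$, $W=\{f=g=0\}$, $\Sigma=\Sing\Phi$, and we assume that $\d\sigma\ne0$ on $U\m V$. Complex linear forms $\xi$ are identified with the real covectors $\re\xi$.

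For $s=(s_1,s_2)$ let
\[
\omega_s=s_1\frac{\d f}{f}+s_2\frac{\d g}{g}.
\]
At a point outside $V$, the covectors vanishing on $\ker\d\Phi$ are the $\omega_s$, $s\in\bC^2$. Since $\re(c\,\d F/F)=\re\omega_{(c,\bar c)}$, those vanishing on $\ker\d F$ are the
\begin{equation}\label{eq:normal}
\omega_{(c,\bar c)},\qquad c\in\bC,
\end{equation}
as in \cite[Lemma 2.1]{PT}. The points $[c:\bar c]$ fill the circle $\{|s_1|=|s_2|\}\subset\bP^1$. Around its point $[1:-1]$ we use the chart
\begin{equation}\label{eq:tau}
s=(1+\tau,-1+\tau),\qquad \omega_s=\frac{\d h}{h}+\tau\frac{\d\sigma}{\sigma}.
\end{equation}

Let $\cC\subset U\times\check\bP^{n-1}\times\bP^1$ be the closure of
\[
\cC^\circ=\{(z,[\omega_s(z)],[s])\mid z\notin V,\ \omega_s(z)\ne0\}.
\]
Being the graph of a meromorphic map on $U\times\bP^1$, it is an irreducible analytic set of dimension $n+1$. We denote by $\pi$ and $\kappa$ its proper projections to $U$ and to $U\times\check\bP^{n-1}$. This is a projectivised version of the space $W^\sharp$ of Kashiwara--Kawai and Brian\c con--Maisonobe--Merle, see \cite{BMM2,Ma}. Proposition \ref{p:comp}(b) below is the counterpart of the rationality of the slopes of $W^\sharp$. By \cite{BMM2}, the absence of non-trivial slopes characterises the maps without blowing-up in codimension $0$ for which $\Sigma\subset V$. Projectivising will allow us to separate the first of these properties from the second.

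The form $\theta=\sum\xi_j\d z_j$ on $U\times\check\bP^{n-1}$ is locally defined up to a unit. An analytic subset is \emph{isotropic} if $\theta$ vanishes on its regular part. An irreducible isotropic set is contained in the conormal space of its projection to $U$. So it has dimension at most $n-1$, and it consists of conormals to the strata of any Whitney stratification in which this projection is a union of strata.

Regarding $\omega_s$ as a meromorphic form $\omega$ on $\cC$, in any chart for $s$, we have by construction
\begin{equation}\label{eq:wedge}
\theta\wedge\omega=0 .
\end{equation}

\begin{lemma}\label{l:residue}
Let $D=\{t=0\}$, where $t$ is a local coordinate on a complex manifold. Let $\theta,\omega'$ be holomorphic $1$-forms and $c$ a holomorphic function, such that $\theta\wedge(c\,\d t/t+\omega')=0$. If $c_{|D}\not\equiv0$, then $\theta_{|D}=0$. If $c_{|D}\equiv0$, then $(\theta\wedge\omega')_{|D}=0$.
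\end{lemma}

\begin{proof}
Multiplying by $t$ gives $c\,\theta\wedge\d t=0$ at the points of $D$, whence the first claim. In the second case $(c/t)\d t$ is holomorphic and its pull-back to $D$ is zero.
\end{proof}

\begin{proposition}\label{p:comp}
Let $E$ be an irreducible component of $\cC\cap\{\sigma=0\}$. Let $m,m'$ be the orders of $f,g$ along a prime divisor of the normalisation of $\cC$ lying over $E$.
\begin{enumerate}
\item If $s$ is not constant on $E$, then $E=\kappa(E)\times\bP^1$ and $\kappa(E)$ is isotropic.
\item If $s$ is constant on $E$, then its value is $[m':-m]$.
\item If this value is $[1:0]$ or $[0:1]$, then $\kappa(E\cap\pi^{-1}(W))$ is isotropic.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\dim E=n$. At a general point of the prime divisor, Lemma \ref{l:residue} applies to \eqref{eq:wedge} with $c=ms_1+m's_2$. If $s$ is not constant on $E$, then $c\not\equiv0$ there. Thus $\kappa(E)$ is isotropic, and (a) follows by comparing dimensions. If $s$ is constant, then $\kappa(E)$ has dimension $n$ and is not isotropic. Hence $c\equiv0$ on $E$, which is (b).

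For (c), say $s\equiv[1:0]$. Then $m=0$, and the second case of the lemma gives $\theta\wedge\d f/f=0$ on $E$. The first case, applied on the normalisation of $E$, shows that $\theta$ vanishes on every component of $E\cap\{f=0\}=E\cap\pi^{-1}(W)$.
\end{proof}

\begin{definition}
For integers $a,b\ge1$, let $N_{a:b}$ be the union of the sets $\pi(E)$, where $E$ runs over the irreducible components of $\cC\cap\{\sigma=0\}$ on which $s\equiv[a:-b]$.
\end{definition}

For such components $am=bm'$, so $N_{a:b}$ is an analytic subset of $W$. It has no isolated points, because $\dim\kappa(E)=n>\dim\check\bP^{n-1}$. It is empty for all but finitely many ratios $a:b$.

\section{The irregularity loci of $f\bar g$ and of $(f,g)$}\label{s:locus}

Let $L^{\asymp}_\Phi\subset L_\Phi$ be the set of limits along sequences $z_\nu\notin V$ such that $h(z_\nu)$ converges in $\bC^*$. Define $N^{\asymp}_{(f,g)}$ as in Definition \ref{d:thom}, with $L^{\asymp}_\Phi$ in place of $L_\Phi$. A related notion, the Thom condition in a direction, is used in \cite{FT}.

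\begin{theorem}\label{t:locus}
Let $f,g:(\bC^n,0)\to(\bC,0)$ be any non-constant holomorphic germs. Then:
\begin{enumerate}
\item $N_{f\bar g}=N^{\asymp}_{(f,g)}=N_{1:1}$.
\item $N_{f^a\bar g^b}=N_{a:b}$ for all $a,b\ge1$, and $N_{(f,g)}=\bigcup_{a,b\ge1}N_{f^a\bar g^b}$.
\item Every complex analytic Whitney stratification of $V$ is a Thom stratification for $f\bar g$ outside $N_{f\bar g}$.
\end{enumerate}
\end{theorem}

We shall use the theorem of Parusi\'nski \cite{Pa} and Brian\c con, Maisonobe and Merle \cite[Th\'eor\`eme 4.2.1]{BMM1}: \emph{a complex analytic Whitney stratification in which the zero set of a holomorphic function $\sigma$ is a union of strata satisfies Thom's condition $(a_\sigma)$ along this set.}

\begin{proof}
{\bf Step 1.} \emph{$N_{1:1}\subset N_{f\bar g}\cap N^{\asymp}_{(f,g)}$, and $N_{a:b}\subset N_{(f,g)}$.}

Let $E$ be a component on which $s\equiv[a:-b]$, and let $Z=\pi(E)$. Suppose that a set $L$ of covectors has the following property:
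\begin{itemize}
\item[$(*)$] for every $(x,[\xi])$ in a dense subset of $\kappa(E)$, some non-zero complex multiple of $\xi$ belongs to the fibre of $L$ at $x$.
\end{itemize}
Then near no point of $Z$ can $L$ be conormal to a stratification. Indeed, some non-empty open subset $Z'$ of the regular part of $Z$ would lie in a single stratum. A complex linear form whose real part vanishes on the complex space $T_xZ'$ vanishes on it. So the part of $\kappa(E)$ over $Z'$, of dimension $n$, would lie in the projectivised conormal bundle of $Z'$, of dimension $n-1$.

The set $L_\Phi$ satisfies $(*)$ by the definition of $\cC$. Let now $a=b$. Then $m=m'$, so $h$ is a unit at the general point of a prime divisor of the normalisation over $E$. Hence $L^{\asymp}_\Phi$ satisfies $(*)$. Finally, through any point $(x,[\xi],[1:-1])$ of $E$ there is a holomorphic disc in $\cC$ which, apart from its centre, lies in $\cC^\circ\m\{s=[1:-1]\}$. On this disc $s$ is non-constant, hence open. It therefore takes values on the circle $|s_1|=|s_2|$ along a sequence in the punctured disc tending to the centre. We normalise the corresponding covectors \eqref{eq:normal} by positive real factors and extract a convergent subsequence. The limit is a non-zero multiple of $\xi$, so $L_F$ satisfies $(*)$.

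\medskip\noindent
{\bf Step 2.} \emph{$N_{f\bar g}\subset N_{1:1}$, and proof of} (c).

Let $(x,\xi)\in L_F$ with $\xi\ne0$ and $x\notin N_{1:1}$. By continuity of $\d F$, the sequence defining it can be taken outside $V$. By \eqref{eq:normal} we get $(x,[\xi],[s])\in\cC$ for some $s$ with $|s_1|=|s_2|$. The only point of this circle of the form $[m':-m]$ with $m,m'\ge0$ is $[1:-1]$. By Proposition \ref{p:comp}, our point therefore belongs to a component $\Lambda\times\bP^1$ with $\Lambda$ isotropic. This proves the inclusion.

The set $\cC\cap\{s=[1:1]\}$ has pure dimension $n$, and by Proposition \ref{p:comp}(b) none of its components lies over $V$. It is thus the closure of the graph of $[\d\sigma]$ over $U\m V$. As it contains $\Lambda\times\{[1:1]\}$, we get $(x,\xi)\in L_\sigma$. Now (c) follows from the theorem quoted above.

\medskip\noindent
{\bf Step 3.} \emph{$N^{\asymp}_{(f,g)}\subset N_{1:1}$.}

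Let $\cC'\subset\cC\times\bP^1$ be the closure of the graph of $h$ over $\cC^\circ$. The directions of $L^{\asymp}_\Phi$ lie in the sets $\kappa(E')$, where $E'$ is an irreducible component of $\cC'\cap\{\sigma=0\}$ on which $h\not\equiv0,\infty$. It is enough to show that each $\kappa(E')$ is isotropic or lies over $N_{1:1}$.

Along a prime divisor of the normalisation over $E'$, the functions $f$ and $g$ have the same order $m>0$, so $\omega$ has residue $m(s_1+s_2)$. If $s\not\equiv[1:-1]$ on $E'$, then $\kappa(E')$ is isotropic by Lemma \ref{l:residue}. Assume that $s\equiv[1:-1]$. If $\dim\kappa(E')=n$, then $E'$ maps onto one of the components which define $N_{1:1}$. Otherwise $E'\cong\kappa(E')\times\bP^1$, with $h$ as the coordinate on the second factor. Lemma \ref{l:residue} and \eqref{eq:tau} give $\theta\wedge\d h=0$ on $E'$. Since $\theta$ comes from the first factor, it vanishes.

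\medskip\noindent
{\bf Step 4.} \emph{Proof of} (b).

Replacing $(f,g)$ by $(f^a,g^b)$ replaces $\omega_s$ by $\omega_{(as_1,bs_2)}$, so (a) gives $N_{f^a\bar g^b}=N_{a:b}$. The directions of $L_\Phi$ form the set $\kappa(\pi^{-1}(W))$. Outside $\bigcup N_{a:b}$ this set is isotropic, by Proposition \ref{p:comp}. Hence $N_{(f,g)}\subset\bigcup N_{a:b}$, and Step 1 gives the opposite inclusion.
\end{proof}

\begin{remark}\label{r:NT}
In Definition \ref{d:thom} the points $z_\nu$ may be restricted to any dense subset. We are thus using Thom's condition for the open stratum, called $\partial$-Thom regularity in \cite{ART}. For $G=F$ or $G=\Phi$, the strata over the punctured discriminant are mapped to curves. Their Thom conditions along $G^{-1}(0)$ can always be achieved by refining \cite{Hi,KP}, so imposing them does not change $N_G$. The set $NT_G$ of \cite{PT} also contains the points which are forced to be strata of dimension $0$. The above proof gives a single stratification which is Thom outside $N_G$, and so $N_G\subset NT_G\subset N_G\cup\{0\}$ as germs.
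\end{remark}

\begin{remark}
The proofs of (a) and (b) apply without change when the source is any irreducible germ $(X,0)\subset(\bC^n,0)$, the limits being taken along $X_{\rm reg}$. One defines $\cC^\circ$ by the conditions $z\in X_{\rm reg}\m V$ and $\xi_{|T_zX}=\omega_s(z)\neq0$. Its closure is again irreducible of dimension $n+1$ and satisfies \eqref{eq:wedge}.
\end{remark}

\section{Slices and polar varieties}\label{s:polar}

From now on $N:=N_{f\bar g}$, and $B_\e(y)$ denotes a closed ball.

On each irreducible component of $(\Sigma,0)$ not contained in $V$, the map $\Phi$ is non-constant of rank at most $1$, so all its fibres have pure codimension $1$. By Remmert's rank theorem, for $U$ small the set $\Phi(\Sigma\m V)$ lies in a small representative of a plane curve germ, no branch of which is an axis. Let $\Gamma$ be the union of the branches which are \emph{not} tangent to an axis, and let $p$ be the composition of $\Phi$ with a reduced equation of $\Gamma$. If $\Gamma=\emptyset$ we set $p=1$. In the coordinates $(u,v)$ of the target, $u/v$ has a limit in $\bC^*$ along each branch of $\Gamma$, and tends to $0$ or $\infty$ along the other branches.

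We fix a complex Whitney stratification $\cS$ of $U$ in which $V$, $W$, $N$, $\{p=0\}$ and the projections of the isotropic sets of Step 3 are unions of strata. It satisfies $(a_\sigma)$, and outside $N$ the elements of $L_F\cup L^{\asymp}_\Phi$ are conormal to its strata.

\begin{lemma}\label{l:sphere}
Let $y\in V$, and let $\ell:\bC^n\to\bC^k$, $k\ge0$, be a linear map whose restriction to the stratum of $y$ is a submersion at $y$. Set $H=\ell^{-1}(\ell(y))$ and $\rho(z)=\|z-y\|$, and assume that $H\cap N\subset\{y\}$ near $y$. There is $\e_0>0$ with the following property. Given $0<\e'\le\e\le\e_0$ and $R>1$, at every point $z\notin V$ with $\e'\le\rho(z)\le\e$ and with $|\sigma(z)|$, $\|\ell(z)-\ell(y)\|$ small enough:
\begin{enumerate}
\item $(F,\ell,\rho)$ is a submersion if $F$ is;
\item $(\Phi,\ell,\rho)$ is a submersion if $\Phi$ is and $1/R\le|h(z)|\le R$.
\end{enumerate}
\end{lemma}

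\begin{proof}
Choose $\e_0$ such that $H\cap B_{\e_0}(y)\m\{y\}$ misses $N$, and such that $(\ell,\rho)$ is a submersion on the strata at all points of this set. If (a) or (b) failed along a sequence, we would obtain a point $x\in V\cap H$ with $\e'\le\rho(x)\le\e$, and at $x$ a non-zero element of $L_F\cup L^{\asymp}_\Phi$ vanishing on $\ker\d(\ell,\rho)$. This covector is also conormal to the stratum of $x$, a contradiction.
\end{proof}

The lemma applies with $k=0$ at every point of $V\m N$. Along $N$ we use relative polar varieties, as in \cite{HMS}. Let $Z$ be an irreducible component of $N$ and $k=\dim Z$, so $1\le k\le n-1$. Note that $\Sigma\ne U$: otherwise $\cC$ would be a product with $\bP^1$ and $N$ would be empty. For a linear surjection $\ell:\bC^n\to\bC^k$, let $P$ be the closure of $\Sing(\Phi,\ell)\m(V\cup\Sigma)$.

At points outside $V$ where $(\sigma,\ell)$ is a submersion we use local coordinates $(\sigma,\zeta,w)$, with $\zeta=\ell(z)$ and $w\in\bC^{n-k-1}$. In these coordinates
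\begin{equation}\label{eq:coord}
\Sigma\cup P=\{\partial_wh=0\},\qquad \Sigma=\{\partial_wh=0,\ \partial_\zeta h=0\}.
\end{equation}

\begin{lemma}\label{l:polar}
For general $\ell$ there is a dense open subset of $Z$ whose points $y$, called \emph{good}, have the following properties.
\begin{enumerate}
\item $\ell_{|Z}$ is a local isomorphism at $y$, Lemma \ref{l:sphere} applies, and $(\sigma,\ell)$ is a submersion outside $V$ near $y$.
\item Near $y$ we have $P\cap(V\cup\Sigma)=Z$, and $P$ is the union of the images of finitely many holomorphic germs $z_j:(\bC\times\bC^k,(0,\ell(y)))\to(U,y)$ with
\[
\ell(z_j(t,\zeta))=\zeta,\qquad\sigma(z_j(t,\zeta))=t^q,\qquad h(z_j(t,\zeta))=t^{d_j}\cdot\mathrm{unit}.
\]
At least one of these branches is \emph{balanced}, meaning that $d_j=0$.
\item Every point of $P\m V$ near $y$ is a non-degenerate critical point of $h$ on the fibre of $(\sigma,\ell)$ through it.
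\end{enumerate}
\end{lemma}

\begin{proof}
Near a general point of $Z$, the set $N$ and the stratum of the point both coincide with $Z$, and $\ell_{|Z}$ is a local isomorphism. Together with $(a_\sigma)$, this gives (a).

Let $A\subset\check\bP^{n-1}$ be the linear subspace spanned by the components of $\ell$, of codimension $n-k$, and let $\cC_A=\cC\cap\{[\xi]\in A\}$. By Sard's theorem applied to the action of $GL_n(\bC)$, for general $\ell$ the projection $\cC^\circ\to\check\bP^{n-1}$ is transversal to $A$, and the part of $\cC_A$ over $V\cup\Sigma$ has dimension at most $k$. This part is nowhere dense in $\cC_A$, whose components have dimension at least $k+1$. Thus $P=\pi(\cC_A)$ and $\dim P\le k+1$. Since $P$ is a union of components of a determinantal locus of expected dimension $k+1$, it is purely of this dimension. Hence $\dim P\cap(V\cup\Sigma)\le k$.

Write $Z=\pi(E)$, with $s\equiv[1:-1]$ on $E$. Every fibre of $E\to Z$ is a projective variety of dimension at least $n-k$, so it meets $A$. It follows that every $y\in Z$ is a limit of points $z_\nu\in P\m(V\cup\Sigma)$ with
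\begin{equation}\label{eq:seq}
[\omega_{s_\nu}(z_\nu)]\in A,\qquad [s_\nu]\to[1:-1].
\end{equation}
In particular $Z$ is a component of $P\cap(V\cup\Sigma)$.

Over a general $y\in Z$, the normalisation of $P$ and the reduced preimage of $Z$ are smooth, and $\ell$ is a local isomorphism on the latter. At each point over $y$ there are then coordinates $(t,\zeta)$ in which $\sigma$ is a power of $t$. Substituting powers of $t$ for $t$, we make the exponents equal to the same $q$. Both $f\circ z_j$ and $g\circ z_j$ divide $t^q$, whence the form of $h\circ z_j$. If $[\omega_s(z_j)]\in A$, then $\omega_s$ kills $t\,\partial z_j/\partial t$, which by \eqref{eq:tau} reads $d_j+O(t)+q\tau=0$. So a branch containing infinitely many of the points \eqref{eq:seq} is balanced. This proves (b).

Outside $V\cup\Sigma$, the equations of $\cC_A$ are $\tau=-\sigma\,\partial_\sigma h/h$ and $\partial_wh=0$. By transversality, the components of $\partial_wh$ have independent differentials along $P$. By (b), $(\sigma,\zeta)$ is a submersion on the $(k+1)$-dimensional manifold $P\m V$ near $y$, hence a local isomorphism. This says that $\partial^2_wh$ is invertible, which is (c).
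\end{proof}

\section{A numerical formula for the irregularity locus}\label{s:euler}

Let $\chi$ be the Euler characteristic with compact supports. For a holomorphic function $\varphi$ and a constructible function $\alpha$, the nearby cycle function is
\[
\psi_\varphi\alpha(y)=\int_{B_\e(y)\cap\{\varphi=\eta\}}\alpha\,\d\chi,\qquad 0<|\eta|\ll\e\ll1 .
\]
We need two standard facts, see \cite{AC} and \cite[\S\S4.2--4.3]{Sch}.
\begin{itemize}
\item[(E1)] Let $\{\varphi=0\}$ be a union of strata of a complex Whitney stratification. If $\alpha$ is locally constant on the strata, then so is $\psi_\varphi\alpha$, and its formation commutes with restriction to complex submanifolds transversal to the strata.
\item[(E2)] Let $\Omega$ be a compact semi-analytic domain with corners in a complex manifold, whose faces of all dimensions are transversal to a complex Whitney stratification of $\{\varphi=0\}$. Then $\chi(\Omega\cap\{\varphi=\eta\})=\int_{\Omega}\psi_\varphi1\,\d\chi$ for small $\eta\ne0$.
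\end{itemize}

Set $\mu=1_{\{p=0\}}-\psi_p1$. At a point of $\{p=0\}$ this is $1$ minus the Euler characteristic of the Milnor fibre of $p$. The function $\mu$ vanishes outside $\Sigma\cup V$.

Let $\varpi:\widetilde U\to U$ be an embedded resolution of $V$ which is an isomorphism over $U\m V$. Let $D_i$ be the components of the simple normal crossing divisor $\varpi^{-1}(V)$, let $D_i^\circ=D_i\m\bigcup_{j\ne i}D_j$, and let $m_i,m_i'$ be the orders of $f,g$ along $D_i$. For $y\in V$ define
\[
e(y)=\sum_{i\,:\,m_i=m_i'}(m_i+m_i')\,\chi\big(D_i^\circ\cap\varpi^{-1}(y)\big),\qquad
\delta(y)=e(y)-\psi_\sigma\mu(y).
\]

\begin{theorem}\label{t:euler}
For any non-constant $f$ and $g$, the locus $N_{f\bar g}$ is the closure of $\{y\in V\mid\delta(y)\ne0\}$. In particular, $f\bar g$ is Thom regular if and only if $e=\psi_\sigma\mu$ near the origin.
\end{theorem}

Under the hypothesis of \cite[Theorem 3.1]{PT} we have $\Gamma=\emptyset$, so $\delta=e$ depends only on the resolution. The proof combines A'Campo's method \cite{AC} with a count of polar points in the manner of L\^e \cite{Le}.

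\subsection{Proof of Theorem \ref{t:euler}}
By repeatedly blowing up intersections of two components $D_i$, we may assume that $h$ lifts to a holomorphic map $\widetilde U\to\bP^1$. This does not change $e$, because each new $D_i^\circ$ is a $\bC^*$-bundle whose fibres are contracted by $\varpi$.

We treat two situations together. In the first, $y\in V\m N$, $k=0$, $H=\bC^n$ and $P=\emptyset$. In the second, $y$ is a good point of a $k$-dimensional component $Z$ of $N$, and $\ell(y)$ is a regular value of $\ell\circ\varpi$ on $\widetilde U$ and on all intersections of the $D_i$. Such points are dense in $Z$, by Sard's theorem. Choose first $R$ large, then $\e$ small, then $\eta\ne0$ small, and set
\[
M=B_\e(y)\cap H\cap\{\sigma=\eta\},\qquad M^R=M\cap\{1/R\le|h|\le R\}.
\]

\medskip\noindent
{\bf Step 1.} $\chi(M^R)=e(y)$.

The $D_i$ cut out a normal crossing divisor on the manifold $\varpi^{-1}(H)$. On this manifold, $\alpha=\psi_{\sigma\circ\varpi}1$ equals $m_i+m_i'$ on $D_i^\circ$ and vanishes elsewhere. By (E2), $\chi(M^R)$ is the integral of $\alpha$ over $\varpi^{-1}(B_\e(y)\cap H)\cap\{1/R\le|h|\le R\}$. The integral of a subanalytically constructible function over a small closed ball is its value at the centre. Applying this to the direct image by $\varpi$, we may replace $B_\e(y)\cap H$ by $\{y\}$.

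The direct image by $h$ of $\alpha_{|\varpi^{-1}(y)}$ is constant on each of the punctured discs $\{0<|h|<1/R\}$ and $\{R<|h|<\infty\}$, and these have $\chi=0$. So we may integrate over $\varpi^{-1}(y)\cap\{h\ne0,\infty\}$ instead. A point of $D_i^\circ$ has $h\ne0,\infty$ exactly when $m_i=m_i'$, and the claim follows.

\medskip\noindent
{\bf Step 2.} $\chi(M^R)=\psi_\sigma\mu(y)+(-1)^{n-k-1}\,\#(P\cap M^R)$.

By our choices, $1/R<|h|<R$ on $M\cap\{p=0\}$ and at the points of $M$ on the balanced branches of $P$. The other branches of $P$ miss $M^R$, and $\Sigma\cap M^R\subset\{p=0\}$. By $(a_\sigma)$, the manifold $H\cap\{\sigma=\eta\}$ is transversal to $\cS$ along $M$, and the sphere $\partial B_\e(y)$ is transversal to the induced strata.

On $M$ we have $h=f^2/\eta$, so $M^R$ is the preimage by $f_{|M}$ of a closed annulus. The set $C=f(M^R\cap(\{p=0\}\cup P))$ is finite and lies in the interior of this annulus. By \eqref{eq:coord} and Lemma \ref{l:sphere}(b), $f$ is a submersion on $M$ and on $\partial M$ over the rest of the annulus. There its fibres have a constant Euler characteristic $\chi_0$. Since the annulus has $\chi=0$, we get
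\[
\chi(M^R)=\sum_{c\in C}\big(\chi(M\cap\{f=c\})-\chi_0\big)=\int_{M^R}\mu_M\,\d\chi ,
\]
where $1-\mu_M(z)$ is the Euler characteristic of the Milnor fibre at $z$ of the restriction of $f$ to $H\cap\{\sigma=\eta\}$. The second equality is (E2) for $\Omega=M$ and $\varphi=f-c$. The transversality it requires was noted above for the fibres inside $\{p=0\}$, and follows from Lemma \ref{l:sphere}(b) for the others.

The curve $\{uv=\eta\}$ meets $\Gamma$ transversally. So near a point $z\in M\cap\{p=0\}$, the restriction of $p$ to $H\cap\{\sigma=\eta\}$ is $f-f(z)$ times a unit, and (E1) gives $\mu_M(z)=\mu(z)$. At a point of $P\cap M^R$ we have $\mu=0$, and $\mu_M=(-1)^{n-k-1}$ by Lemma \ref{l:polar}(c). Elsewhere on $M^R$ both functions vanish. Finally, $\int_{M^R}\mu\,\d\chi=\int_M\mu\,\d\chi=\psi_\sigma\mu(y)$, again by (E1). This proves Step 2.

\smallskip
We have obtained $\delta(y)=(-1)^{n-k-1}\,\#(P\cap M^R)$. This is zero in the first situation. It is non-zero in the second, since $P$ has a balanced branch. \qed

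\subsection{Examples}
In both examples the coordinates are $(x,y,z)$ and $W$ is the $z$-axis. Since $N_{a:b}$ has no isolated points, it is either empty or equal to $W$, and we only need to compute at a general point of $W$.

\begin{example}
Consider Sabbah's map $(f,g)=(x^2-zy^2,y)$, see \cite{Sa}. A direct computation in \cite[Example 3.4]{PT} shows that $f\bar g$ is Thom regular, although $(f,g)$ is not. Here $\Sigma\subset V$. Blowing up $W$ gives one exceptional divisor, with orders $(2,1)$ and with $\chi=-1$ over a general point. Therefore $f^a\bar g^b$ is Thom regular if and only if $b\ne2a$, and all the irregularity of $(f,g)$ is carried by $f\bar g^2$.
\end{example}

\begin{example}\label{ex:new}
Let $f=2x^3-3x^2yz+y^4$ and $g=y^4$. Then $\Sigma\m V=\{x=0,\,y\ne0\}$, the curve $\Gamma$ is the diagonal, and the critical values of $f\bar g$ form a half-line. Over a general point of $W$, three blow-ups give divisors with orders $(3,4)$, $(4,4)$, $(8,8)$ and Euler characteristics $-1$, $1$, $-1$. Hence $e=8-16=-8$.

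On the other hand, $p=x^2(2x-3yz)$, so $\mu=-1$ on $\{x=0,\,yz\ne0\}$. This set meets the Milnor fibre of $\sigma$ in $8$ discs, so $\psi_\sigma\mu=-8$. Thus $\delta=0$ and $f\bar g$ is Thom regular. For the pair $(f^4,g^3)$ we have $\Gamma=\emptyset$ and $\delta=-24$, so $(f,g)$ is not Thom regular.

If we replace the term $y^4$ of $f$ by $(1+z)y^4$, the resolution data at a general point of $W$ are unchanged. But now $\Sigma\subset V$ near such a point, so $\delta=-8$ and $N_{f\bar g}=W$. The second term of $\delta$ is therefore indispensable.
\end{example}

\section{Thom irregularity as an obstruction to fibrations}\label{s:fib}

Let $\Delta\subset\bC$ be any compact subanalytic set of dimension at most $1$ containing $0$ and the critical values of $F$ on $U$. When the critical value is isolated, one may take $\Delta=\{0\}$. Let $\mathbb D_\eta\subset\bC$ be the open disc of radius $\eta$ centred at $0$.

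\begin{definition}
We say that $F$ \emph{fibres at $y\in V$ outside $\Delta$} if $y$ has a fundamental system of neighbourhoods $B$, for each of which there is $\eta>0$ such that
\[
F_|:B\cap F^{-1}(\mathbb D_\eta\m\Delta)\to\mathbb D_\eta\m\Delta
\]
is a locally trivial topological fibration, possibly with empty fibres.
\end{definition}

Nothing is required of the shape of $B$. So this property follows from the existence of a Milnor tube fibration at $y$, with balls as in \cite{PT} or with polydiscs as in \cite{FM}.

\begin{theorem}\label{t:fib}
For any non-constant $f$ and $g$, and any $\Delta$ as above, $N_{f\bar g}$ is the closure of the set of points of $V$ at which $f\bar g$ does not fibre outside $\Delta$.
\end{theorem}

\begin{proof}
If $y\in V\m N$, then $F$ fibres at $y$ with small closed balls, by Lemma \ref{l:sphere}(a) for $k=0$ and Ehresmann's theorem. Let now $y$ be a good point of a $k$-dimensional component $Z$ of $N$. We show that, after an arbitrarily small move of $y$ in $Z$, the map $F$ does not fibre at $y$.

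We are free to enlarge $\Delta$. For each branch of $\Gamma$, we add to $\Delta$ a segment from $0$ in the direction of the limit of $u/v$ along this branch. After replacing $q$ in Lemma \ref{l:polar} by a multiple, Puiseux's theorem lets us write the arcs of the germ $(\Delta,0)$ as $r\mapsto r^qe^{\ii\phi_i(r)}$, with $\phi_i$ analytic at $0$. We call these $\phi_i$ the \emph{fixed functions}. We write $\phi=\arg F=\arg h$.

\medskip\noindent
{\bf Step 1.} \emph{The critical values of $(F,\ell)$.}

Near $y$ and outside $V$, the map $(|F|,\ell)=(|\sigma|,\ell)$ is a submersion. So the critical points of $(F,\ell)$ are given by $\partial_wh=0$ and $\partial\phi/\partial(\arg\sigma)=0$. By \eqref{eq:coord}, those lying in $\Sigma$ are critical points of $F$ and are mapped into $\Delta$. The others are the points $z_j(re^{\ii\vartheta},\zeta)$ at which $\partial_\vartheta(\phi\circ z_j)=0$. This derivative is $d_j+O(r)$, so for small $r$ only balanced branches contribute.

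On a balanced branch $\lambda_j=\log(h\circ z_j)$ is holomorphic, and there are two possibilities.

If $\lambda_j=\lambda_{j,0}(\zeta)$ does not depend on $t$, then all the points of the branch are critical, and $\phi=\im\lambda_{j,0}(\zeta)$ there.

Otherwise $\lambda_j=\lambda_{j,0}(\zeta)+\lambda_{j,l}(\zeta)t^l+O(t^{l+1})$ with $l\ge1$, and after moving $y$ we may assume $\lambda_{j,l}(\ell(y))\ne0$. The equation becomes $\re(\lambda_{j,l}e^{\ii l\vartheta})+O(r)=0$. It has $2l$ simple solutions $\vartheta$, analytic in $(r,\zeta)$. The corresponding values of $\phi$ are
\begin{equation}\label{eq:values}
\im\lambda_{j,0}(\zeta)\pm|\lambda_{j,l}(\zeta)|\,r^l+O(r^{l+1}),
\end{equation}
with the sign $+$ at the maxima in $\vartheta$ and the sign $-$ at the minima.

In both cases we get finitely many analytic functions $\phi_i(r,\zeta)$ near $(0,\ell(y))$, which we call the \emph{moving functions}. Each of them does depend on $\zeta$. Otherwise $\d_\zeta\im\lambda_j$ would vanish at the corresponding critical points. This gives $\partial_\zeta h=0$ there, so these points of $P\m V$ would lie in $\Sigma$, contrary to Lemma \ref{l:polar}(b).

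\medskip\noindent
{\bf Step 2.} \emph{A horn which avoids $\Delta$.}

Expand all the fixed and moving functions as $\phi_i=\sum_m a_{i,m}(\zeta)r^m$, the constant terms being taken modulo $2\pi$. Let $\beta$ be the least integer such that some $a_{i,\beta}$ is not constant, say $a_{1,\beta}$. Move $y$ so that, for $\zeta_0=\ell(y)$, the number $a_{1,\beta}(\zeta_0)$ differs from the coefficient of $r^\beta$ in every fixed function. Choose $0<c<1$ smaller than all the non-zero distances from $a_{1,\beta}(\zeta_0)$ to the $a_{i,\beta}(\zeta_0)$. Let
\[
Q=\Big\{r^qe^{\ii\phi}\ \Big|\ r>0,\ \Big|\phi-\sum_{m\le\beta}a_{1,m}(\zeta_0)r^m\Big|\le c\,r^\beta\Big\},
\]
and let $Q^-$, $Q^+$ be its lower and upper edges. All the coefficients of order less than $\beta$ are constant. Therefore, in a small ball $B_{\e_0}(y)$, for $r$ small and $\zeta$ close to $\zeta_0$:
\begin{itemize}
\item $Q$ does not meet $\Delta$, so $F$ is a submersion over $Q$;
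\item $(F,\ell)$ has no critical point over $Q^-\cup Q^+$;
\item the critical values of $F_{|H}$ in $Q$ are given by those moving functions which agree with $\phi_1$ at $\zeta_0$ modulo $r^{\beta+1}$.
\end{itemize}

For $X\subset F^{-1}(Q)$ we set $X^-=X\cap F^{-1}(Q^-)$. We denote by $\mathcal H(X)$ the singular homology of the preimage of the pair $(X,X^-)$ in the infinite cyclic covering of $U\m V$ defined by $\log\sigma$. For $\e\le\e_0$ and $r$ small, consider the compact manifold with corners
\[
T=T_{\e,r}=B_\e(y)\cap H\cap\{|F|=r^q\}\cap F^{-1}(Q).
\]
On $T$, the function $\phi$ takes its values in an interval $I$, and $T^-$ is the level of the lower end of $I$. By Lemma \ref{l:sphere}(a), $\phi$ is a submersion on the face $T\cap\partial B_\e(y)$.

\medskip\noindent
{\bf Step 3.} $\mathcal H(T)\ne0$.

Assume first that $\beta>0$. Then $\phi_1$ has the form \eqref{eq:values} with $l\le\beta$. Every moving function which agrees with it modulo $r^{\beta+1}$ has this form too, with the same $l$ and the same sign. By Lemma \ref{l:polar}(c) and the holomorphic Morse lemma with parameters, near each critical point of $\phi_{|T}$ we may choose $w$ so that
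\[
\phi=\im\lambda_j(re^{\ii\vartheta},\zeta_0)+\im(w_1^2+\dots+w_{n-k-1}^2).
\]
So the critical points are non-degenerate, and they all have index $n-k$ or all have index $n-k-1$, according to the sign. There is at least one of them. Up to homotopy, $T$ is obtained from $T^-$ by attaching a non-empty family of cells of one dimension, and $\mathcal H(T)\ne0$.

Assume now that $\beta=0$, so that $I$ does not depend on $r$. Choose $R$ with $1/R<|e^{\lambda_{j,0}(\zeta_0)}|<R$ for all the balanced branches, and let $T'=T\cap\{1/R\le|h|\le R\}$. For small $r$, the set $T'$ misses $\Sigma$. Indeed, over the branches of the discriminant which are tangent to the axes $|h|$ tends to $0$ or $\infty$, and over those of $\Gamma$ the argument of $h$ tends to a direction of $\Delta$, which is not in $I$. The unbalanced branches of $P$ also miss $T'$. Along a balanced branch of $P\cap H$, the function $\phi$ tends either to the centre of $I$ or to a point outside $I$, and the first case does occur.

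It follows that $\Phi_{|H}$ is a submersion along the faces $\{|h|=R^{\pm1}\}$ and $\{\phi\in\partial I\}$ of $T'$. By Lemma \ref{l:sphere}(b), $(\Phi,\rho)_{|H}$ is a submersion along $T'\cap\partial B_\e(y)$. Since $|\sigma|$, $\arg\sigma$, $|h|$, $\phi$ are pull-backs of local coordinates on $(\bC^*)^2$, we can draw three conclusions.

First, $\phi$ is a submersion on the closure of $T\m T'$, on its faces $\{|h|=R^{\pm1}\}$ and $\{\rho=\e\}$, and on their intersections. This closure is therefore a product over $I$, compatibly with these faces, and $\mathcal H(T)\cong\mathcal H(T')$ by the Mayer--Vietoris sequence.

Second, $\arg\sigma$ is a submersion on $T'$ and on all its faces, so it fibres the pair $(T',T'^-)$ over the circle. Hence $\mathcal H(T')$ is the ordinary homology $H_*(K,K^-)$ of the fibre $K=T'\cap\{\sigma=r^q\}$.

Third, $\phi$ is a submersion on the faces $\{|h|=R^{\pm1}\}$ and $\{\rho=\e\}$ of $K$ and on their intersections. Its critical points on $K$ are the points of the non-empty set $P\cap K$. They are interior, and by Lemma \ref{l:polar}(c) they are non-degenerate of index $n-k-1$. Thus $H_*(K,K^-)\ne0$.

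\medskip\noindent
{\bf Step 4.} \emph{Conclusion.}

For $\e\le\e_0$, an open ball $Y$ centred at $\zeta_0$ and $\eta>0$, let
\[
X(\e,Y,\eta)=B_\e(y)\cap\ell^{-1}(Y)\cap F^{-1}(Q\cap\mathbb D_\eta).
\]
We always take $Y$ and $\eta$ small with respect to $\e$. By Step 2 and Lemma \ref{l:sphere}(a), the proper map $(|F|,\ell)$ from this set to $(0,\eta)\times Y$ is then a submersion, also on all the faces. So for $r^q<\eta$ the inclusion of $T_{\e,r}$ induces an isomorphism on $\mathcal H$. For $\e'<\e$ and $r$ small, so does the inclusion $T_{\e',r}\subset T_{\e,r}$, again by Lemma \ref{l:sphere}(a). By Step 3, every inclusion $X(\e',Y',\eta')\subset X(\e,Y,\eta)$ with $\e'\le\e$ therefore induces an isomorphism of non-zero groups.

Suppose that $F$ fibres at $y$. Choose $B\subset B_\e(y)\cap\ell^{-1}(Y)$ and a small $\eta'\le\eta$ as in the definition, and set $X_B=B\cap F^{-1}(Q\cap\mathbb D_{\eta'})$. The set $Q\cap\mathbb D_{\eta'}$ misses $\Delta$ and retracts by deformation onto its lower edge, so $\mathcal H(X_B)=0$. But for $\e'$ and $Y'$ small, and $\eta''\le\eta'$ small, we have
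\[
X(\e',Y',\eta'')\subset X_B\subset X(\e,Y,\eta).
\]
An isomorphism of non-zero groups then factors through $0$, which is a contradiction.
\end{proof}

\begin{corollary}\label{c:top}
Let $f,g,f',g':(\bC^n,0)\to(\bC,0)$ be non-constant holomorphic germs, and let $\Psi$ be a homeomorphism germ of $(\bC^n,0)$ such that $(f'\bar g')\circ\Psi=f\bar g$. Then $\Psi(N_{f\bar g})=N_{f'\bar g'}$. In particular, $f\bar g$ is Thom regular if and only if $f'\bar g'$ is.
\end{corollary}

\begin{proof}
Take $\Delta$ containing the critical values of both functions. Then $f\bar g$ fibres at $y$ outside $\Delta$ if and only if $f'\bar g'$ does so at $\Psi(y)$, and Theorem \ref{t:fib} applies.
\end{proof}

\end{document}
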